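\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ired}{\mathcal{I}_{\mathrm{red}}}
\newcommand{\chiorb}{\chi^{\mathrm{orb}}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Wh}{Wh}

\title{Homology cobordism for Seifert fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
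We show that integer homology cobordant Seifert fibered spaces are orientation-preserving homeomorphic if $b_1\geq 2$, or if $H_1$ is finite and has no cyclic subgroup of index at most two, or if neither base surface is a sphere. The last case includes all dihedral manifolds. The cobordisms may be smooth or topological.
\end{abstract}

\maketitle

\section{Introduction}

Seifert fibered spaces have long been the main testing ground for invariants of homology cobordism, but they have been classified up to this relation only in special families. Smoothly homology cobordant lens spaces are homeomorphic. This was proved by Gilmer--Livingston \cite{GL} for prime order and by Fintushel--Stern \cite{FS} for odd order; see Doig--Wehrli \cite{DW} for the general case. Greene \cite{Greene} extended the result to double branched covers of alternating links. Furuta \cite{Furuta} and Hedden--Kirk \cite{HK} separated certain infinite families of Seifert fibered rational homology spheres with instantons, and Cochran--Tanner \cite{CT} used cohomology rings to find homology cobordism classes with no Seifert fibered member. Lidman and Pinz\'on-Caicedo \cite{LP} recently proposed to carry out the classification one geometric type at a time, and did so for Sol manifolds with $|H_1|=16$. They describe the dihedral case as partly understood and the general Seifert fibered case as far from complete. In this article we settle the Seifert fibered case, except when the first homology is cyclic or nearly so, and except for one explicit family with $b_1=1$.

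All our 3-manifolds are closed, connected and oriented, and all cobordisms are topological, so the results also hold in the smooth category. Two singular fibers are \emph{complementary} if their invariants $\beta/\alpha$ add up to an integer. Call a Seifert fibered space \emph{exceptional} if it fibers over $S^2$ with Euler number zero and with a complementary pair whose order is prime to the orders of all the other fibers. Exceptional manifolds have $b_1=1$. We prove the following.

\begin{theorem}\label{thm:main}
Let $Y$ and $Y'$ be Seifert fibered spaces, neither of them exceptional. Suppose that $H_1(Y)$ is neither cyclic nor of the form $\Z/2\oplus\Z/2m$ with $m\geq1$. Then $Y$ and $Y'$ are integrally homology cobordant if and only if they are orientation-preserving homeomorphic.
\end{theorem}

The hypotheses hold whenever $b_1(Y)\geq2$. They also hold for every rational homology sphere whose first homology has no cyclic subgroup of index at most two, for instance one that fibers over $S^2$ with three orders sharing an odd prime, or with four even orders. When both bases are non-orientable, no hypothesis on homology is needed.

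\begin{theorem}\label{thm:nonor}
Two Seifert fibered spaces over non-orientable surfaces are integrally homology cobordant if and only if they are orientation-preserving homeomorphic. In particular this holds for all dihedral (prism) manifolds.
\end{theorem}

The $d$-invariants of Seifert fibered spaces over $\R P^2$ were recently computed by Baraglia--Hekmati \cite{BH}; we do not use them. Our method also gives a classification with rational coefficients.

\begin{theorem}\label{thm:rational}
Let $Y$ be Seifert fibered over an orientable surface of positive genus, with non-zero Euler number. A Seifert fibered space $Y'$ is rationally homology cobordant to $Y$ if and only if it has the same base surface, the same Euler number, and the same singular fibers after all complementary pairs are deleted.
\end{theorem}

The hypothesis on $H_1$ in Theorem~\ref{thm:main} cannot simply be dropped. The Brieskorn sphere $\Sigma(2,3,13)$ is homology cobordant to $S^3$ \cite{CH}. Likewise, $0$-surgery on the square knot is Seifert fibered with invariants $\frac12,-\frac12,\frac13,-\frac13$, and is homology cobordant to $S^1\times S^2$. Our results say nothing about integer homology spheres. We do not know whether it is necessary to exclude the groups $\Z/2\oplus\Z/2m$, or the exceptional manifolds with non-cyclic homology.

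The proofs use Atiyah--Patodi--Singer $\rho$-invariants in place of the $d$-invariants of \cite{LP}. A homology cobordism identifies the pro-$p$ completions of the fundamental groups of its ends, and it preserves the $\rho$-invariants of their representations. This principle has been used to construct examples by Levine \cite{Levine} and Cha \cite{Cha}. For an orientable base, the hypothesis of Theorem~\ref{thm:main} provides a prime $p$ for which the regular fiber has infinite order in the completion. The holonomies along a fiber are then dense in the circle, and the $\rho$-invariants assemble into piecewise continuous functions of a real variable. We read off the Seifert invariants from their discontinuities, much as Litherland \cite{Litherland} did with signatures of torus knots. This misses certain complementary pairs, and it does not cover non-orientable bases. For those we use characters of $H_1$ whose order is not a prime power, by way of a finite-dimensional version of an argument of Mati\'c \cite{Matic} and Ruberman \cite{Ruberman}.

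\section{Background on Seifert fibered spaces}

\subsection{Seifert invariants}
See \cite{NR,Scott} for the standard facts in this subsection. A Seifert fibered space $Y$ is specified by a closed surface $S$ and rational numbers $x_i=\beta_i/\alpha_i$, in lowest terms with $\alpha_i\geq1$. We call $\alpha_i$ the \emph{order} of the $i$-th fiber. The Euler number is $e=-\sum x_i$. Let $\I(Y)$ be the multiset of non-zero classes $x_i\in\Q/\Z$. The data $(S,e,\I(Y))$ determine $Y$ up to orientation-preserving homeomorphism. Let $\Ired(Y)$ be what remains of $\I(Y)$ after deleting pairs $\{x,-x\}$ until none is left. Primes on symbols always refer to a second manifold $Y'$.

The group $\pi_1(Y)$ is generated by the regular fiber $h$, the fibers $c_i$, and lifts of generators of $\pi_1(S)$. The relations are $c_i^{\alpha_i}=h$ together with
\begin{align}
h\text{ central},\qquad &\textstyle\prod_j[a_j,b_j]=\prod_i c_i^{\beta_i} &&\text{if $S$ is orientable},\label{eq:pres-or}\\
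v_jhv_j^{-1}=h^{-1},\qquad &\textstyle\prod_j v_j^2=\prod_i c_i^{\beta_i} &&\text{if $S$ is non-orientable}.\label{eq:pres-nonor}
\end{align}
If a character $\chi\colon H_1(Y)\to U(1)$ has $\chi(h)\neq1$, then it is non-trivial on every fiber, and so it is \emph{acyclic}: $H^*(Y;\C_\chi)=0$.

Suppose that $S$ is orientable of genus $g$. Then $b_1(Y)$ is $2g$ if $e\ne0$ and $2g+1$ if $e=0$. If $g=0$ and $e\neq0$, then $|H_1(Y)|=|e|\prod\alpha_i$. For a prime $p$, let $B_p$ be the orbifold with underlying surface $S$ whose cone orders are the $p$-parts of the $\alpha_i$. We call $p$ \emph{large} for $Y$ if $\chiorb(B_p)\leq0$, and \emph{small} otherwise. Thus $p$ is small exactly when $g=0$ and one of the following holds:
\begin{itemize}
\item $p$ divides at most two orders;
\item $p=2$, exactly three orders are even, and at most one is divisible by $4$.
\end{itemize}

\begin{lemma}\label{lem:H1}
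Let $Y$ have orientable base.
\begin{enumerate}
\item If $p$ is odd and small, then $\dim H_1(Y;\Z/p)\leq1$.
\item If $e=0$, then a small prime divides either none or exactly two of the orders.
\item If every prime is small, then $H_1(Y)$ is cyclic or of the form $\Z/2\oplus\Z/2m$ with $m\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $g=0$. If $p$ divides $n\geq1$ orders, then $\dim H_1(Y;\Z/p)=n-1$ by \eqref{eq:pres-or}, and if it divides none the dimension is at most one. This gives (1). If $n=1$, then $e$ is not $p$-integral. Suppose that $2$ is small and $\alpha_1,\alpha_2,\alpha_3$ are even, with $\alpha_1\equiv\alpha_2\equiv2\pmod4$. Then $x_1+x_2$ is $2$-integral and $x_3$ is not, so again $e\neq0$. This gives (2). In this last situation the $2$-primary part of the finite group $H_1(Y)$ is generated by $c_1$ and $c_2$, and $2c_2$ is a multiple of $c_1$ there. So it has a cyclic subgroup of index at most two, and (3) follows.
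\end{proof}

\subsection{Pro-$p$ completions}
Let $\Pi$ be the pro-$p$ completion of $\pi_1(Y)$, and let $Z$ and $C_i$ be the closed subgroups generated by $h$ and $c_i$. We write $\Z_p$ for the $p$-adic integers. Much of the next lemma is known; compare \cite{Wilkes}.

\begin{lemma}\label{lem:prop}
If the base is non-orientable and $p$ is odd, then $\Pi$ has no closed subgroup $\Z_p^2$. If the base is orientable, then $\Pi$ has such a subgroup if and only if $p$ is large, and in that case:
\begin{enumerate}
\item $Z\cong\Z_p$ and $C_i\cong\Z_p$.
\item If $g=1$, $e=0$ and $p$ divides no order, then $\Pi$ is abelian. In all other cases $\Pi$ is non-abelian with center $Z$.
\item Distinct elements of $C_i$ are not conjugate in $\Pi$, and no element of $C_i\setminus Z$ is conjugate into $C_j$ for $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a pro-$p$ group with $p$ odd, square roots are unique and no non-trivial element is conjugate to its inverse. So in \eqref{eq:pres-nonor} the element $h$ dies and the last relation eliminates $v_1$. Hence $\Pi$ is the completion of a free product of copies of $\Z$ and finite cyclic $p$-groups. It has an open free pro-$p$ subgroup, and therefore contains no $\Z_p^2$.

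Now let the base be orientable. Then $\Gamma=\Pi/Z$ is the pro-$p$ completion of $\Delta=\pi_1^{\mathrm{orb}}(B_p)$. If $p$ is small, then $\Delta$ is finite and $\Pi$ is virtually procyclic. Suppose $p$ is large. Starting from $B_p$, pass repeatedly to the maximal elementary abelian $p$-cover. If there are at least two cone points, this divides every cone order by $p$. If there is exactly one, the genus is positive and the next cover has several. We thus reach a normal subgroup $K\subset\Delta$ of $p$-power index which is the group of a closed surface of positive genus. Its closure $\widehat K$ in $\Gamma$ is its own pro-$p$ completion, as holds for every subnormal subgroup of $p$-power index.

The corresponding cover of $Y$ has orders prime to $p$ and Euler number $\tilde e=[\Delta:K]e$. So the preimage of $\widehat K$ in $\Pi$ has the pro-$p$ presentation
\[
\langle a_j,b_j,h\mid h\text{ central},\ \textstyle\prod[a_j,b_j]=h^{-\tilde e}\rangle .
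\]
It maps onto the central extension of $\Z_p^2$ by $\Z_p$ in which $[a_1,b_1]=h^{-\tilde e}$. Hence $h$ and $a_1$ generate a copy of $\Z_p^2$, and (1) follows.

If $B_p$ is a torus, (2) follows from this presentation with $K=\Delta$. Otherwise we show that $\Gamma$ has trivial center. If $\chiorb(B_p)=0$, then $\Gamma$ is the semidirect product of $\Z_p^2$ and a non-trivial finite group of rotations, and this is clear. If $\chiorb(B_p)<0$, then $K$ has genus at least two, so $\Delta/K$ acts faithfully on $\widehat K^{\mathrm{ab}}=H_1(K;\Z_p)$. The center of $\Gamma$ therefore lies in $\widehat K$, and we may take $\widehat K$ arbitrarily small.

Conjugate elements of $C_i$ have the same $\alpha_i$-th power, since that power is central, so they are equal by (1). Suppose an element of $C_i\setminus Z$ is conjugate into $C_j$. Then the subgroups $P_i,P_j\subset\Delta$ of order $p$ in the two cone groups are conjugate in $\Gamma$. Replacing $P_j$ by a conjugate in $\Delta$, we may assume they are conjugate by an element of $\widehat K$. Then $L=KP_i=KP_j$ is the group of an orbifold whose cone points have order $p$. The subgroups $P_i$ and $P_j$ belong to different cone points, and they are conjugate in the pro-$p$ completion of $L$. But some map from $L$ to a finite $p$-group kills $P_j$ and not $P_i$. If there is a third cone point, the target can be $\Z/p$. If not, the genus is positive, and we map to the Heisenberg group mod $p$, sending a generator of $P_i$ to a non-trivial commutator. This contradiction proves (3).
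\end{proof}

\subsection{Rational homology cobordisms from complementary pairs}
The following construction is well known; see \cite{Aceto,Lecuona}.

\begin{lemma}\label{lem:cob}
Adding a pair $x,-x$ to the invariants of $Y$ does not change its smooth rational homology cobordism class.
\end{lemma}

\begin{proof}
The space over $S^2$ with invariants $x,-x$ is $S^1\times S^2$. Glue $S^1\times B^3$ to $Y\times[0,1]$ along neighborhoods of regular fibers, matching the fibrations. The new boundary component is $Y$ with the pair added. The regular fiber generates $H_1(S^1\times B^3;\Q)$, so this is a rational homology cobordism.
\end{proof}

\section{$\rho$-invariants}

We only need $\rho$-invariants of unitary representations $V$ that factor through a finite quotient $G$ of $\pi_1(Y)$. Suppose the $G$-action on the corresponding cover $\widetilde Y$ extends to a smooth action on a compact oriented 4-manifold $D$ with boundary $\widetilde Y$. For $\gamma\ne1$ put
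\[
L(\gamma)=\sum_F (F\cdot F)\csc^2(\theta_F/2)-\sum_P\cot(\theta_P/2)\cot(\theta_P'/2),
\]
where the sums run over the fixed surfaces and isolated fixed points of $\gamma$, with their rotation angles. Then \cite{APS}
\begin{equation}\label{eq:Gsig}
\rho(Y,V)=\frac1{|G|}\sum_{\gamma\neq1}\bigl(\tr V(\gamma)-\dim V\bigr)\bigl(L(\gamma)-\sign(\gamma,D)\bigr).
\end{equation}
For a representation of $\pi_1(W)$ with finite image, $\rho(\partial W,V)=\dim V\cdot\sign(W)-\sign_V(W)$. This remains true for a topological 4-manifold $W$, because $\sign(\gamma,\cdot)$ vanishes for $\gamma\ne1$ in a free action on a closed topological manifold \cite[Chapter 14B]{Wall}.

\subsection{Representations of $p$-groups}

\begin{proposition}[Stallings \cite{Stallings}, Levine \cite{Levine}]\label{prop:pgroup}
A $\Z/p$-homology cobordism $W$ from $Y$ to $Y'$ identifies the pro-$p$ completions of $\pi_1(Y)$, $\pi_1(W)$ and $\pi_1(Y')$. For every unitary representation $V$ of a finite continuous quotient $G$ of this group, $\rho(Y,V)=\rho(Y',V)$.
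\end{proposition}

\begin{proof}
The first statement is Stallings' theorem. The module $(\Z/p)[G]$ has a filtration with trivial quotients, so the $G$-cover of $W$ is again a $\Z/p$-homology cobordism. Its intersection form therefore vanishes.
\end{proof}

\subsection{Characters of arbitrary order}
For smooth cobordisms between rational homology spheres, results like the next one are due to Mati\'c \cite{Matic} and Ruberman \cite{Ruberman}, who extended the work of Fintushel--Stern \cite{FS}. We need to allow topological cobordisms and $b_1>0$, so we give a proof. We follow their strategy, but replace the instanton equation by half of the flatness equation for a simplicial connection. Discarding half of an obstruction bundle in this way is an idea of Borisov--Joyce \cite{BJ}, and Step 1 uses a standard construction from the theory of almost flat bundles; compare \cite{CGM}.

\begin{proposition}\label{prop:char}
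Let $W$ be an integer homology cobordism from $Y$ to $Y'$, and let $\chi$ be a character of finite order of $H_1(W)$. Suppose that every character agreeing with $\chi$ on the torsion subgroup is acyclic on both $Y$ and $Y'$. Then $\rho(Y,\chi)=\rho(Y',\chi)$.
\end{proposition}

\begin{proof}
We show that $\sign_\chi(W)\geq0$. Reversing the orientation of $W$ then gives $\sign_\chi(W)=0$, as required.

Since $W$ has finite homotopy type \cite{KS}, we can replace $(W,\partial W)$ by a finite simplicial pair $(X,\partial X)$ with $\partial X=Y\sqcup Y'$. Fix a relative fundamental cycle $[X]$, an ordering of the vertices, and a maximal tree containing maximal trees of $Y$ and $Y'$. A \emph{connection} $A$ assigns to each oriented edge a matrix $A_{vw}=A_{wv}^{-1}\in U(2)$. We put $A_{vv}=1$. Let $A^0$ be the diagonal flat connection which is trivial on the tree and has holonomy $\chi\oplus1$.

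Let $M$ be the set of connections that are trivial on the tree, equal to $A^0$ on $Y$, and flat on $Y'$ with holonomy conjugate to some $\chi_1\oplus\chi_2$, where $\chi_1=\chi$ and $\chi_2=1$ on the torsion subgroup. The hypothesis forces $\chi$ to be non-trivial on that subgroup, so $M$ is a product of $\C P^1$, a torus, and copies of $U(2)$. The circle $\{\mathrm{diag}(z,1)\}$ acts on $M$ by conjugation. It fixes the diagonal connections and acts freely elsewhere. Let $M_0\subset M$ be the compact set of flat connections. Its only fixed point is $A^0$, since $H_1(Y)\to H_1(X)$ is onto.

Let $C^*=C^*(X,\partial X;\mathfrak u(2))$, with its standard invariant inner product. We regard the value of a cochain on a simplex as lying over the first vertex. Let $\lambda_v$ be the barycentric coordinates, and put $\phi_v=\lambda_v/(\sum_w\lambda_w^2)^{1/2}$. Let $\Wh$ be the Whitney map from cochains to piecewise smooth forms, defined with the partition of unity $\phi_v^2$. For $A\in M$, define $d_A\colon C^2\to C^3$ and a quadratic form $Q_A$ on $C^2$ as follows. On each 3-simplex or 4-simplex, use $A$ to transport the values of $f\in C^2$ along edges to the first vertex, and then apply the usual formulas for $\delta f$ and $-\int_{[X]}\tr(\Wh f\wedge\Wh f)$. For flat $A$, the map $d_A$ is the twisted coboundary, and on cocycles $Q_A$ is the intersection form of $H^2(W,\partial W;\ad A)$. For $A$ near $M_0$, define the curvature $\sigma=\sigma(A)\in C^2$ by $\sigma_{uvw}=\log(A_{uv}A_{vw}A_{wu})$.

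\smallskip
\emph{Step 1: near $M_0$ we have $|d_A\sigma|=O(|\sigma|^2)$ and $Q_A(\sigma)=O(|\sigma|^3)$.}
On a given simplex, change gauge so that $A=1$ on the edges at the first vertex. Then $A_{vw}=\exp a_{vw}$ with $|a|=O(|\sigma|)$, and $\sigma=\delta a+O(|a|^2)$. This gives the first estimate.

The Hermitian matrix $(\phi_v\phi_wA_{vw})_{v,w}$ is a function on $X$, and it is a projection of rank two when $A$ is flat. For $A$ near $M_0$, its eigenvectors with eigenvalue greater than $1/2$ span a rank two subbundle of a trivial bundle. Let $\Theta$ be the curvature of the induced connection. It is a piecewise smooth form that vanishes on $\partial X$. In the gauge above, the subbundle has an orthonormal frame $\Phi$, depending smoothly on $a$, with blocks
\[
\Phi_v=\phi_v\Bigl(1+\sum_w\phi_w^2a_{vw}\Bigr)+O(|a|^2).
\]
Here we used $\sum_{v,w}\phi_v^2\phi_w^2a_{vw}=0$. Hence
\[
\Phi^*d\Phi=\sum_{v,w}a_{vw}\,\phi_v^2\,d(\phi_w^2)+O(|a|^2)=\Wh a+O(|a|^2),
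\]
with the same estimate on derivatives, and so $\Theta=\Wh\sigma+O(|\sigma|^2)$. By the Chern--Weil variation formula and Stokes' theorem, $\int_{[X]}\tr(\Theta\wedge\Theta)$ is locally constant in $A$, because $\Theta$ vanishes on $\partial X$. It is zero on $M_0$, hence near $M_0$. The second estimate follows.

\smallskip
\emph{Step 2: discarding half of the equation.}
For $A\in M_0$, let $b^\pm(A)$ be the positive and negative indices of the twisted intersection form, and put $\nu^\pm(A)=\rank d_A+b^\pm(A)$. The form $\pm Q_A+t|d_A\cdot|^2$ has positive index at most $\nu^\pm(A)$, with equality for large $t$. So $\nu^+$ and $\nu^-$ are lower semicontinuous. Write $h^j=\dim H^j(W;\ad A)$. Poincar\'e duality, the exact sequence of the pair, and the vanishing of the Euler characteristic of $W$ give
\begin{align*}
\rank d_A&=\text{constant}+h^0-h^1,\\
b^+(A)+b^-(A)&=2h^1-2h^0+\dim H^0(\partial W;\ad A)-\dim H^1(\partial W;\ad A).
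\end{align*}
On each end, $\ad A$ is the sum of a trivial $\R^2$ and an acyclic character. Hence $\nu^++\nu^-$ is constant, and both $\nu^\pm$ are locally constant.

By compactness we can fix $t$ and $\varepsilon>0$ so that, for every $A\in M_0$, the form $Q_A-t|d_A\cdot|^2$ has exactly $\nu^-(A)$ negative eigenvalues, all less than $-2\varepsilon$. Over a small invariant neighborhood $U$ of $M_0$, the eigenvectors with eigenvalue less than $-\varepsilon$ span a smooth equivariant bundle $E^-$. Let $\bar\sigma$ be the section of $E=C^2/E^-$ induced by $\sigma$. If $\bar\sigma(A)=0$, then
\[
\varepsilon|\sigma|^2\leq t|d_A\sigma|^2-Q_A(\sigma)=O(|\sigma|^3).
\]
So after shrinking $U$, the zero set of $\bar\sigma$ is exactly $M_0$. We now replace $U$ by its component containing $A^0$.

\smallskip
\emph{Step 3: the fixed point.}
At $A^0$ everything splits into a diagonal part, on which the circle acts trivially, and an off-diagonal part, on which it acts with weight one. The untwisted intersection form of $W$ is zero. So the diagonal part of $E^-$ is a complement to the diagonal cocycles, and the diagonal part of $E$ is identified with $Z^2(X,\partial X;\R^2)$. The diagonal part of $T_{A^0}M$ consists of the 1-cochains that vanish on $Y$ and on the tree and are closed on $Y'$. The derivative of $\bar\sigma$ on this space is $\delta$. It is injective because $H^1(X,Y)=0$, and it maps onto $Z^2(X,\partial X;\R^2)$ because $H^2(X,Y)=0$.

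Let $n_j$ be the number of $j$-simplices not in $\partial X$. Let $b^j_\chi=\dim H^j(W,\partial W;\C_\chi)$, and let $b^\pm_\chi$ be the indices of the twisted intersection form. Since $\chi$ is acyclic on $\partial W$, we have $b^0_\chi=b^4_\chi=0$, $b^1_\chi=b^3_\chi$ and $b^+_\chi+b^-_\chi=b^2_\chi=2b^1_\chi$. The tree has $n_0+1$ edges outside $\partial X$. Counting the factor $\C P^1$, the off-diagonal part of $T_{A^0}M$ therefore has complex dimension $n_1-n_0$. That of $E$ has complex dimension
\[
\dim Z^2(X,\partial X;\C_\chi)-b^-_\chi=n_1-n_0-b^1_\chi+b^+_\chi .
\]
Hence $\dim M-\rank E=2n$, where $n=b^1_\chi-b^+_\chi=-\frac12\sign_\chi(W)$.

Suppose $n>0$. Adding to $\bar\sigma$ a small complex linear map between the off-diagonal parts, cut off near $A^0$, makes it transverse at $A^0$ and does not change it on the fixed set. The other zeros lie where the action is free, so a further small compactly supported equivariant perturbation makes it transverse everywhere. The zero set is then a closed $2n$-manifold with a circle action that is free apart from one fixed point. Remove a ball about that point and divide by the action. We obtain a compact manifold with boundary $\C P^{n-1}$ over which the Hopf bundle extends. This is impossible, since $w_2^{n-1}$ of the Hopf bundle is non-zero on $\C P^{n-1}$. So $n\leq0$.
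\end{proof}

\section{$\rho$-invariants of Seifert fibered spaces}

\subsection{A formula}
Write $\omega(t)=\exp(2\pi\ii t)$ and $\kappa(t)=\{t\}(1-\{t\})$, where $\{t\}$ is the fractional part. Let $\saw{y}$ be $\{y\}-\frac12$ for $y\notin\Z$ and $0$ for $y\in\Z$. We will often use the following observation:
\begin{equation}\label{eq:inj}
\text{if }\saw{y}=\saw{y'}\text{ and }2y\notin\Z,\text{ then }y\equiv y'\pmod 1.
\end{equation}
Let $x=\beta/\alpha$, and let $\beta^*$ be an inverse of $\beta$ modulo $\alpha$. Summing a geometric series gives Eisenstein's formula
\begin{equation}\label{eq:fourier}
\sum_{k\in\Z/\alpha}\saw{kx}\,\omega(jk/\alpha)=-\frac{\ii}{2}\cot\frac{\pi j\beta^*}{\alpha}\qquad(j\not\equiv0 \bmod \alpha).
\end{equation}
Let $F_x$ be the locally constant function on $\R\setminus\Z$ that vanishes on $(0,1)$ and jumps by $\saw{kx}$ at each integer $k$. It is even and has period $\alpha$. Also $F_{-x}=-F_x$, and $F_x=0$ if $\alpha\leq2$.

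\begin{proposition}\label{prop:formula}
Suppose the base orbifold of $Y$ is not a sphere with one or two cone points. Let $V$ be a unitary representation of $\pi_1(Y)$ with finite image in which $h$ does not have $1$ as an eigenvalue. Then
\[
\rho(Y,V)=\sum_t\bigl(\epsilon-2e\,\kappa(t)\bigr)+4\sum_i\sum_uF_{x_i}(\alpha_iu).
\]
Here $\omega(t)$ runs over the eigenvalues of $h$ and $\omega(u)$ over those of $c_i$, with multiplicity. The constant $\epsilon$ is $\sgn(e)$ if the base is orientable and $0$ otherwise.
\end{proposition}

\begin{proof}
Choose $G$ so large that $V$ factors through it and $\widetilde Y$ is a circle bundle over an orientable surface. We apply \eqref{eq:Gsig} to the associated disk bundle $D$. Let $m$ be the order of $h$ in $G$. The zero section has self-intersection $e|G|/m^2$.

We have $\sign(\gamma,D)=\sgn(e)w(\gamma)$, where $w$ is the orientation character of the base. This character is trivial on $h$, so it does not occur in $V$. The terms $\sign(\gamma,D)$ therefore contribute $\epsilon\dim V$.

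The powers of $h$ fix the zero section. An eigenvalue $\omega(r/m)$ of $h$, with $0<r<m$, contributes
\[
\frac e{m^2}\sum_{j=1}^{m-1}\bigl(\omega(jr/m)-1\bigr)\csc^2\frac{\pi j}m=-\frac{2e\,r(m-r)}{m^2}.
\]

All other fixed points are isolated and lie over cone points. Over a cone point with invariant $x=\beta/\alpha$ there are $|G|/m\alpha$ points of the zero section. The stabilizer of each is generated by a conjugate of the singular fiber, which rotates the normal plane by $2\pi/m\alpha$ and the tangent plane by $-2\pi\beta^*/\alpha$. So an eigenvalue $\omega(r/m\alpha)$ of that fiber contributes
\[
f(r)=\frac1{m\alpha}\sum_{j\in\Z/m\alpha,\ \alpha\nmid j}\Bigl(\omega\Bigl(\frac{jr}{m\alpha}\Bigr)-1\Bigr)\cot\frac{\pi j}{m\alpha}\cot\frac{\pi j\beta^*}{\alpha}.
\]
Since $(\omega(y)-1)\cot\pi y=\ii(\omega(y)+1)$, we have $f(r+1)-f(r)=\varphi(r)+\varphi(r+1)$, where
\[
\varphi(r)=\frac{\ii}{m\alpha}\sum_{j\in\Z/m\alpha,\ \alpha\nmid j}\omega\Bigl(\frac{jr}{m\alpha}\Bigr)\cot\frac{\pi j\beta^*}{\alpha}.
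\]
This vanishes unless $r=mk$, and then it equals $2\saw{kx}$ by \eqref{eq:fourier}. As $f(0)=0$, we get $f(r)=4F_x(r/m)$ whenever $m\nmid r$.
\end{proof}

For an orientable base, define an even periodic function on $\R\setminus\Z$ by
\[
R_Y(s)=\sgn(e)-2e\,\kappa(s)+4\sum_iF_{x_i}(s).
\]
Its derivative is $4e\saw{s}$, and its jump at $k\in\Z$ is $4\sum_i\saw{kx_i}$. The next lemma rests on the linear independence of cotangents, due to Chowla and Okada \cite{Okada}. We include the short argument.

\begin{lemma}\label{lem:indep}
If $R_Y=R_{Y'}$, then $e=e'$ and $\Ired(Y)=\Ired(Y')$.
\end{lemma}

\begin{proof}
The derivative gives $e=e'$. Let $n(x)$ be the multiplicity of $x$ in $\I(Y)$ minus its multiplicity in $\I(Y')$, and put $o(x)=n(x)-n(-x)$. The jumps give $\sum_xo(x)\saw{kx}=0$ for all $k$. Suppose $o\neq0$, and let $\alpha$ be the largest denominator in its support. Taking Fourier coefficients in $k$ at a frequency $j/\alpha$ with $j$ prime to $\alpha$, we obtain
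\[
\sum_{\beta\in(\Z/\alpha)^\times} o(\beta/\alpha)\cot(\pi j\beta^*/\alpha)=0.
\]
For an odd Dirichlet character $\eta$ modulo $\alpha$ we have $\sum_j\eta(j)\cot(\pi j/\alpha)=\frac{2\alpha}\pi L(1,\eta)\neq0$. Multiplying the displayed equation by $\eta(j)$ and summing over $j$ thus gives $\sum_\beta o(\beta/\alpha)\eta(\beta)=0$. Since $o$ is odd, all $o(\beta/\alpha)$ vanish, a contradiction. So $o=0$. Finally, $e=e'$ forces $n(\frac12)$ to be even.
\end{proof}

\subsection{Large primes}
Let $P=\Z[1/p]/\Z$. It is both a $\Z_p$-module and a dense subgroup of $\R/\Z$. The next lemma lets us pass from $p$-adic scalars to real ones.

\begin{lemma}\label{lem:dense}
Let $f,f'$ be continuous functions on complements of finite subsets of $\R/\Z$, with $f$ non-constant, and let $\lambda\in\Z_p^\times$. Suppose $f(u)=f'(\lambda u)$ for all but finitely many $u\in P$. Then $\lambda\in\Q$, and $f(s)=f'(\lambda s)$ for all real $s$ outside a discrete set.
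\end{lemma}

\begin{proof}
If $\lambda\notin\Q$, no non-trivial character of $(\R/\Z)^2$ kills the subgroup $\{(u,\lambda u):u\in P\}$. So this subgroup is dense, which makes $f$ constant. Hence $\lambda=a/b$ with $a,b\in\Z$. Then $f(bu)=f'(au)$ on a dense set, and the claim follows by continuity.
\end{proof}

For the next proposition, let $Y$ and $Y'$ have orientable bases and be $\Z/p$-homology cobordant. Assume that $p$ is large for $Y$ and that the common pro-$p$ completion $\Pi$ is non-abelian. By Lemma~\ref{lem:prop}, $p$ is large for $Y'$ and $Z=Z'$ is the center of $\Pi$. Thus $h'=h^\lambda$ for some $\lambda\in\Z_p^\times$.

\begin{proposition}\label{prop:large}
In this situation:
\begin{enumerate}
\item $g=g'$ and $e=e'$.
\item $\I(Y)$ and $\I(Y')$ have the same elements of order divisible by $p$, with the same multiplicities.
\item If $R_Y$ is non-constant, then $\lambda\in\Q$ and $R_Y(s)=R_{Y'}(\lambda s)$ outside a discrete set.
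\item If $e\neq0$, or if $p$ divides some order $\alpha_i\geq3$, then $\lambda=\pm1$.
\item If $\lambda=\pm1$, then $\Ired(Y)=\Ired(Y')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a function on a closed $Z$-invariant subset of $\Pi$ \emph{balanced} if it is locally constant and has average zero on each coset of $Z$. The balanced class functions on $\Pi$ are spanned by the characters of the irreducible representations in which $h$ acts by a non-trivial scalar. Extend $\rho$ linearly to such functions $\psi$. Propositions~\ref{prop:pgroup} and~\ref{prop:formula} give
\begin{equation}\label{eq:master}
\Lambda(\psi|_Z)+\sum_i\Lambda_i(\psi|_{C_i})=\Lambda'(\psi|_Z)+\sum_j\Lambda'_j(\psi|_{C'_j}).
\end{equation}
Here $\Lambda$ is the linear functional that takes the value $\sgn(e)-2e\kappa(t)$ on the character $h\mapsto\omega(t)$ of $Z$, for $0\ne t\in P$. Similarly $\Lambda_i$ takes the value $4F_{x_i}(\alpha_iu)$ on the character $\xi_u\colon c_i\mapsto\omega(u)$ of $C_i$, for $u\in P$ with $\alpha_iu\notin\Z$.

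Let $\Omega\subset\Pi$ be closed, and invariant under conjugation and under multiplication by $Z$. Any balanced class function on $\Omega$ extends to one on $\Pi$: take a locally constant extension, average it over conjugation, and subtract its averages over the cosets of $Z$. We apply \eqref{eq:master} to two kinds of functions built in this way.

\smallskip
\emph{All fibers at once.}
Let $N$ be a common multiple of all the orders of $Y$ and $Y'$, and let $\Omega=\{\gamma:\gamma^N\in Z\}$. Define $\ell\colon\Omega\to\Z_p$ by $\gamma^N=h^{\ell(\gamma)}$. For $u\in P$ with $Nu\notin\Z$, the class function $\psi(\gamma)=\omega(\ell(\gamma)u)$ is balanced, because $\psi(h\gamma)=\omega(Nu)\psi(\gamma)$. It restricts to a character of each $C_i$ and $C_j'$. We have $\ell(c_i)=N/\alpha_i$ and $\ell(c'_j)=\lambda N/\alpha_j'$. So \eqref{eq:master} says that $f(u)=f'(\lambda u)$, where $f(u)=R_Y(Nu)$ and $f'(u)=R_{Y'}(Nu)$ as functions on $\R/\Z$.

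Lemma~\ref{lem:dense} now gives (3). If $\lambda=\pm1$, then $R_Y=R_{Y'}$ by continuity and evenness, so Lemma~\ref{lem:indep} gives (5). If $e\neq0$, differentiating the identity in (3) gives $e\saw{s}=\lambda e'\saw{\lambda s}$. Comparing discontinuities, we find $\lambda=\pm1$ and then $e=e'$. The same applies if $e'\neq0$, so $e=e'$ in all cases. Since $b_1$ determines $g$, this proves (1) and the first case of (4).

\smallskip
\emph{One fiber at a time.}
Let $J=\{i: p\mid\alpha_i,\ \alpha_i\geq3\}$, and define $J'$ likewise. If $i\notin J$, then $C_i=Z$ or $\Lambda_i=0$. So when $\psi$ vanishes on $Z$, only the indices in $J$ and $J'$ contribute to \eqref{eq:master}. Now let $\Omega$ be the union of the conjugates of the $C_i$ and $C_j'$ with $i\in J$ and $j\in J'$.

Fix $i\in J$ and write $x_i=x=\beta/\alpha$. For $y\in\frac1p\Z/\Z$, put
\[
D_{x,y}(s)=F_x(s+\alpha y)-F_x(s).
\]
This function jumps only at integers, and its jump at $k$ is $\saw{kx+\beta y}-\saw{kx}$. If $y\ne0$, the jump at $k=1$ is non-zero by \eqref{eq:inj}. The balanced function $\xi_{u+y}-\xi_u$ on $C_i$ vanishes on $C_i^p\supset Z$, so it is supported on the topological generators of $C_i$. Moreover
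\[
\Lambda_i(\xi_{u+y}-\xi_u)=4D_{x,y}(\alpha u).
\]
Let $\psi_{u,y}$ be the class function on $\Omega$ that agrees with $\xi_{u+y}-\xi_u$ on the generators of $C_i$ and is zero off their conjugates. It is well defined by Lemma~\ref{lem:prop}(3).

Suppose that $C_i$ is not conjugate into any $C'_j$ with $j\in J'$. By Lemma~\ref{lem:prop}(3), the conjugates of the generators of $C_i$ then form an open and closed subset of $\Omega$, so $\psi_{u,y}$ is balanced. Equation \eqref{eq:master} gives $D_{x,y}(\alpha u)=0$ for a dense set of $u$, which is false for $y\neq0$. So $C_i$ is conjugate into some $C'_j$ with $j\in J'$. By symmetry $C_j'$ is conjugate into some $C_l$, and $l=i$ by Lemma~\ref{lem:prop}(3). Comparing the indices of $Z$ shows that $C_i$ and $C'_j$ are conjugate. This defines a bijection $J\to J'$.

It follows that $\Omega$ is the union of the conjugates of the $C_l$ with $l\in J$ alone, so $\psi_{u,y}$ is indeed balanced. Let $c'_j$ be conjugate to $c_i^\mu$, with $\mu\in\Z_p^\times$, and write $x'_j=x'=\beta'/\alpha'$. Note that $\lambda\alpha=\mu\alpha'$. Now \eqref{eq:master} gives $D_{x,y}(\alpha u)=D_{x',\mu y}(\alpha'(\mu u))$. By Lemma~\ref{lem:dense}, $\mu$ and $\lambda$ are rational and
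\[
D_{x,y}(s)=D_{x',\mu y}(\lambda s).
\]
For $y\neq0$, both $D_{x,y}$ and $D_{x',\mu y}$ jump at $1$ and only at integers. So $\lambda$ and $\lambda^{-1}$ are integers, which completes (4). Since $F_{x'}$ is even, we obtain $D_{x,y}=D_{x',\lambda\mu y}$. Sum the jumps at $k$ over all $y$, using $\sum_y\saw{z+y}=\saw{pz}$. The result is
\[
\saw{pkx}-p\saw{kx}=\saw{pkx'}-p\saw{kx'}.
\]
So the bounded function $\delta(k)=\saw{kx}-\saw{kx'}$ satisfies $\delta(pk)=p\delta(k)$, and must vanish. By \eqref{eq:inj}, $x\equiv x'\pmod 1$.

This proves (2), except for the number of fibers of order two when $p=2$. For every sufficiently small open normal subgroup $U$ of $\Gamma=\Pi/Z$, the rank of $U^{\mathrm{ab}}$ is $2-[\Gamma:U]\chiorb(B_2)$. Hence $\chiorb(B_2)=\chiorb(B_2')$. As the genera and all other cone points agree, that number agrees too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
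A rational homology cobordism is a $\Z/p$-homology cobordism for some odd prime $p$. This prime is large for $Y$, and $\Pi$ is non-abelian because $e\neq0$. By Lemma~\ref{lem:prop}, $Y'$ has orientable base. Parts (1), (4) and (5) of Proposition~\ref{prop:large} give the stated conditions. The converse is Lemma~\ref{lem:cob}.
\end{proof}

\section{Integer homology classification of Seifert fibered spaces}

In this section $Y$ and $Y'$ are integrally homology cobordant, and we use a cobordism to identify their first homology groups with a single group $H$. By Proposition~\ref{prop:char}, if $h$ and $h'$ are torsion in $H$, then
\begin{equation}\label{eq:chars}
\rho(Y,\chi)=\rho(Y',\chi)\quad\text{for every $\chi$ of finite order with $\chi(h)\neq1$ and $\chi(h')\neq1$.}
\end{equation}
We will compare the increments of the two sides modulo $\Z$. For $x=\beta/\alpha$ and $0<\mu<\alpha$, put
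\[
\Sigma_{x,\mu}(k)=\sum_{j=0}^{\mu-1}\saw{(k+j)x},\qquad\text{so that}\qquad F_x(s+\mu)-F_x(s)=\Sigma_{x,\mu}(\lceil s\rceil).
\]
We have $\Sigma_{x,1}(k)=\saw{kx}$ and $\Sigma_{x,\alpha-1}(k)=\saw{(1-k)x}$. Let $I_\mu=\{0,-1,\dots,1-\mu\}\subset\Z/\alpha$. Modulo $1$, the number $\saw{y}$ equals $y+\frac12$ for $y\notin\Z$ and $y$ for $y\in\Z$. Therefore
\begin{equation}\label{eq:mod1}
\Sigma_{x,\mu}(k)\equiv\mu kx+\text{constant}+\tfrac12\mathbf 1_{I_\mu}(k)\pmod1.
\end{equation}

\subsection{Non-orientable bases}
We separate the singular fibers by the supports of their Fourier transforms, as Miller Eismeier \cite{ME} did for the summands of a connected sum of lens spaces.

\begin{proof}[Proof of Theorem~\ref{thm:nonor}]
The base surfaces agree, since they are determined by $b_1$. Let $T$ be the torsion subgroup of $H$. By \eqref{eq:pres-nonor}, $h$ has order $2$, $c_i$ has order $2\alpha_i$, and $|T|=4\prod\alpha_i$. The $c_i$ generate a subgroup $\bigoplus_i\Z/\alpha_i$ of $T/\langle h\rangle$. We do not assume that $h=h'$.

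Put $\overline T=T/\langle h,h'\rangle$, and let $\overline C_i$ be the image of $\langle c_i\rangle$. The only element of order two in $\langle c_i\rangle$ is $h$, so $\overline C_i$ has order $\alpha_i$. The kernel of $T/\langle h\rangle\to\overline T$ has order at most two, so $|\overline C_i\cap\overline C_j|\leq2$ for $i\neq j$.

Choose a character $\chi$ of $T$ with $\chi(h)=\chi(h')=-1$, and write $\chi(c_i)=\omega(s_i/\alpha_i)$. For a character $\theta$ of $\overline T$ with $\theta(c_i)=\omega(n/\alpha_i)$, put $f_i(\theta)=F_{x_i}(s_i+n)$. Define $f_j'$ in the same way. Extending $\chi\theta$ to a character of $H$ of finite order, we get from \eqref{eq:chars} and Proposition~\ref{prop:formula} that
\begin{equation}\label{eq:nonor}
-\frac e2+4\sum_if_i(\theta)=-\frac{e'}2+4\sum_jf'_j(\theta)\qquad\text{for all }\theta.
\end{equation}
The Fourier transform of $f_i$ is a function on $\overline T$. By \eqref{eq:fourier}, its support away from $0$ consists exactly of the elements of $\overline C_i$ of order greater than two. These sets are disjoint for different $i$. So the groups $\overline C_i$ with $\alpha_i\geq3$ are the maximal ones among the cyclic groups generated by a non-zero element of the Fourier support of \eqref{eq:nonor}. The same holds for $Y'$. We obtain a bijection $i\leftrightarrow j$ between the fibers of order at least three, such that $\overline C_i=\overline C{}'_j$ and $f_i-f'_j$ is constant.

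Let $c,c'$ be two matched fibers, with invariants $x,x'$ of order $\alpha$. Write $c'=\mu c$ in $\overline T$, with $0<\mu<\alpha$ prime to $\alpha$. Taking increments in $n$ gives integers $k,k'$ with
\begin{equation}\label{eq:match}
\saw{(k+n)x}=\Sigma_{x',\mu}(k'+\mu n)\qquad\text{for all }n.
\end{equation}
Use $l=k'+\mu n$ as the variable and reduce modulo $1$. By \eqref{eq:mod1}, there is an $l_0$ such that $\frac12(\mathbf 1_{I_\mu}+\mathbf 1_{\{l_0\}})$ is an affine function $\Z/\alpha\to\R/\Z$. So this function is constant or alternating. If it is constant, then $I_\mu$ is a point or the complement of a point. If it alternates, then $\alpha\leq4$, since it changes value at most four times. In both cases $\mu\equiv\pm1\pmod\alpha$. Now \eqref{eq:match} takes the form $\saw{nx}=\saw{(n+n_0)x'}$ for some $n_0$ and all $n$. If $\alpha\neq4$, we apply \eqref{eq:inj} with $n=1$ and $n=2$ and subtract, obtaining $x\equiv x'\pmod 1$.

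Suppose $\alpha=4$. Since $c'-\mu c\in\langle h,h'\rangle$, we have $h'=4c'=4\mu c=h$. So $c'$ is an odd multiple of $c$ in $T$. The self-linking of a singular fiber $c$ is $\pm\beta^*/\alpha$, with a universal sign. Indeed, $2\alpha c$ bounds the sum of two vertical annuli running from $c$ to a nearby regular fiber and a vertical annulus over an orientation-reversing loop. A longitude of $c$ meets each of the first two $\pm\beta^*$ times modulo $\alpha$, and misses the third. The cobordism preserves the linking form, and odd squares are $1$ modulo $4$. Hence $x\equiv x'\pmod 1$ in this case too.

The numbers of fibers of order two now agree, because $|T|=4\prod\alpha_i$. Finally, the average of $f_i$ over $\theta$ depends only on $x_i$ modulo $1$, so averaging \eqref{eq:nonor} gives $e=e'$. Dihedral manifolds are included because they fiber over $\R P^2$.
\end{proof}

\subsection{Rational homology spheres over $S^2$}
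Suppose both bases are spheres. By Lemma~\ref{lem:prop}, the same primes are large for $Y$ and $Y'$, and Proposition~\ref{prop:large} applies to each of them. Call a complementary pair \emph{small} if every prime factor of its order is small. Part (2) of that proposition has the following consequence:
\begin{equation}\label{eq:small}
\text{if $\Ired(Y)=\Ired(Y')$, then $\I(Y)$ and $\I(Y')$ agree after deleting all small pairs.}
\end{equation}

\begin{proposition}\label{prop:QHS}
Suppose $Y$ and $Y'$ fiber over $S^2$, that $e\neq0$, and that some prime is large. Then $e=e'$ and $\I(Y)=\I(Y')$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:large} gives $e=e'$ and $\Ired(Y)=\Ired(Y')$. Delete small pairs from each manifold until none is left. By \eqref{eq:small}, the remaining fibers agree, and we must match the deleted pairs. We normalize the invariants of each deleted pair to be $x$ and $-x$ in $\Q$.

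A small prime divides at most three orders, so the orders of the deleted pairs of $Y$ are pairwise coprime. The same holds for $Y'$. Since $|H|=|e|\prod\alpha_i$, the product $a$ of these orders is the same for $Y$ and $Y'$. Call a prime $q\mid a$ \emph{simple} if it divides the order of no remaining fiber. If $q$ is not simple, then $q=2$, $a\equiv2\pmod4$, and exactly one remaining fiber has even order.

Let $c_1,c_2$ be a deleted pair of order $\alpha$ in either manifold, and put $d=c_1-c_2\in H$. We claim:
\begin{enumerate}
\item[(a)] $d$ has order $\alpha$, and $\langle2d\rangle$ is the only subgroup of $H$ of its order;
\item[(b)] $2d\in\langle h\rangle\cap\langle h'\rangle$, and $h,h'\in\alpha H$.
\end{enumerate}
Since $\alpha d=0$, it suffices to check this in the $q$-primary part $H_q$ for each $q\mid\alpha$. If $q$ is simple, the relations become $\alpha c_1=\alpha c_2=h$ and $\beta d=eh$, where $x=\beta/\alpha$ and $e$ is $q$-integral. So $H_q\cong\Z_q/(e\alpha^2)$, generated by $c_1$. In this group $d$ generates the subgroup killed by $\alpha$, and that subgroup lies in $\langle h\rangle=aH_q$. The same calculation in the other manifold gives $\langle h'\rangle=aH_q$. If $q=2$ is not simple, then $2d=0$ in $H_q$ and $h,h'\in2H$. Also $d\notin2H$, as shown by the character that is $-1$ on $c_1$ and on the third even fiber, and $1$ on the other fibers. This proves the claim.

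Fix a deleted pair $c_1,c_2$ of $Y$, with invariants $\pm x=\pm\beta/\alpha$ and $\alpha\geq3$. Let $\theta$ be the character of order $\alpha$ with $\theta(c_1)=\theta(c_2)=\omega(1/\alpha)$ that is trivial on all other fibers of $Y$. By (b), $\theta(h')=1$. Let $\mathcal X$ be the set of characters $\chi$ with $\chi(2d)\neq1$. It is invariant under multiplication by $\theta$, and \eqref{eq:chars} applies to all its members by (b). Write $\chi(d)=\omega(m/\alpha)$. By (a), every $m\in\Z/\alpha$ with $2m\neq0$ occurs. For $\chi\in\mathcal X$, put
\[
G_\chi(n)=\tfrac14\bigl(\rho(Y,\chi\theta^{n+1})-\rho(Y,\chi\theta^n)\bigr),\qquad
\widehat G_\chi=\sum_{n\in\Z/\alpha}G_\chi(n)\,\omega(n/\alpha).
\]
By Proposition~\ref{prop:formula} and \eqref{eq:fourier}, there is an integer $k$ such that
\begin{equation}\label{eq:GY}
G_\chi(n)=\saw{(k+m+n)x}-\saw{(k+n)x},\qquad
|\widehat G_\chi|=\Bigl|\sin\frac{\pi m}\alpha\cot\frac{\pi\beta^*}\alpha\Bigr|\neq0.
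\end{equation}
Now compute the same function in $Y'$. If $\theta(c'_l)=\omega(\mu_l/\alpha'_l)$ and $\chi(c'_l)=\omega(s_l/\alpha'_l)$, then
\begin{equation}\label{eq:GYprime}
G_\chi(n)=\sum_l\Bigl(F_{x'_l}\bigl(s_l+(n+1)\mu_l\bigr)-F_{x'_l}(s_l+n\mu_l)\Bigr).
\end{equation}
The order of $\theta(c'_l)$ is a period of the $l$-th term. So that term contributes to $\widehat G_\chi$ only if $\theta(c_l')$ has order exactly $\alpha$. By \eqref{eq:GY} this happens for some $l$, and then $\alpha\mid\alpha'_l$. Since $\alpha\geq3$ has a simple prime factor, $c'_l$ belongs to a deleted pair. By symmetry and pairwise coprimality, $\alpha'_l=\alpha$. So the deleted pairs of order at least three have the same orders in $Y$ and $Y'$. Comparing the products $a$ shows that a deleted pair of order two occurs in both manifolds or in neither.

Label the deleted pair of order $\alpha$ in $Y'$ as $c_1',c_2'$, with invariants $\pm x'=\pm\beta'/\alpha$, so that $\theta(c'_1)=\omega(\mu/\alpha)$ with $0<\mu<\alpha$ prime to $\alpha$. It remains to show that $x'\equiv\pm x\pmod 1$. The character $\theta$ is trivial on every other fiber of $Y'$, except that it might be $-1$ on a third even fiber. Suppose it is. Then $\alpha\equiv2\pmod4$ and $\alpha\geq6$. Relation \eqref{eq:pres-or} gives $\theta(c'_2)=-\theta(c_1')$, which has order $\alpha/2$. So only the first term of \eqref{eq:GYprime} contributes to $\widehat G_\chi$. Changing $\chi$ merely translates that term in $n$, so $|\widehat G_\chi|$ is independent of $\chi$. This contradicts \eqref{eq:GY} for $m=1$ and $m=2$.

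Hence $\theta$ is trivial on the other fibers, and $\theta(c'_2)=\theta(c_1')$. Write $\chi(c'_1-c_2')=\omega(m'/\alpha)$. By (a), $\mathcal X$ is also the set of characters with $2m'\neq0$. Equation \eqref{eq:GYprime} becomes
\begin{equation}\label{eq:GYsum}
G_\chi(n)=\Sigma_{x',\mu}(k'+m'+\mu n)-\Sigma_{x',\mu}(k'+\mu n)
\end{equation}
for some integer $k'$. Suppose $2\leq\mu\leq\alpha-2$. Then $\alpha\notin\{3,4,6\}$, and we can choose $\chi\in\mathcal X$ with $m'=2$. By \eqref{eq:mod1} and \eqref{eq:GY}, the function $G_\chi$ modulo $1$ has two level sets, of sizes $2$ and $\alpha-2$. The symmetric difference of $I_\mu$ and $I_\mu-2$ has four elements, so by \eqref{eq:mod1} and \eqref{eq:GYsum} the sizes are $4$ and $\alpha-4$. This is impossible as $\alpha\neq6$. Hence $\mu\equiv\pm1\pmod\alpha$, and \eqref{eq:GYsum} gives
\[
|\widehat G_\chi|=\Bigl|\sin\frac{\pi m'}\alpha\cot\frac{\pi\beta'^*}\alpha\Bigr|.
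\]
Take the minimum over $\mathcal X$ here and in \eqref{eq:GY}. We obtain $|\cot(\pi\beta^*/\alpha)|=|\cot(\pi\beta'^*/\alpha)|$, and so $\beta'\equiv\pm\beta\pmod\alpha$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:nonor} and symmetry, we may assume that $Y$ has orientable base. By Lemma~\ref{lem:H1}(3), some prime is large for $Y$.

We first arrange that $Y'$ has orientable base too. Suppose it does not. By Lemma~\ref{lem:prop}, the only large prime for $Y$ is $2$. Let $\Pi$ be the common pro-$2$ completion, and let $\Pi_0\subset\Pi$ be the subgroup of index two that comes from the orientation cover of the base of $Y'$. It contains $\Z_2^2$, so $2$ is large for the corresponding double cover of $Y'$, and $Z'\cong\Z_2$. The elements outside $\Pi_0$ invert $Z'$, while $Z\cap\Pi_0$ is non-trivial and central in $\Pi$. So the center of $\Pi_0$ is larger than $Z'$. By Lemma~\ref{lem:prop}(2), $Y'$ fibers over the Klein bottle with $e'=0$ and all orders odd. If an odd prime $q$ divided one of these orders, we would have $\dim H_1(Y';\Z/q)\geq2$, contrary to Lemma~\ref{lem:H1}(1) for $Y$. So $Y'$ has no singular fibers. It is then the flat manifold that also fibers over $S^2$ with invariants $\frac12,\frac12,-\frac12,-\frac12$, and we use that fibration instead.

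Both bases are now orientable. Since $b_1(Y)=b_1(Y')$, we have $g=g'$, and $e=0$ if and only if $e'=0$. There are three cases.

\smallskip
\noindent\emph{Case I: $g\geq1$.}
Every prime is large. By Lemma~\ref{lem:prop}(2), the pro-$p$ completion is non-abelian whenever $p$ divides an order of $Y$ or of $Y'$. Applying Proposition~\ref{prop:large}(2) to all such $p$ gives $\I(Y)=\I(Y')$. If $e\neq0$, the completion is non-abelian for every $p$, and Proposition~\ref{prop:large}(1) gives $e=e'$.

\smallskip
\noindent\emph{Case II: $g=0$ and $e\neq0$.}
This is Proposition~\ref{prop:QHS}.

\smallskip
\noindent\emph{Case III: $g=0$ and $e=e'=0$.}
By Lemma~\ref{lem:H1}(2), the order of a small pair would be prime to all other orders. Neither manifold is exceptional, so there are no small pairs. By \eqref{eq:small}, it is enough to show that $\Ired(Y)=\Ired(Y')$. If a large prime divides an order greater than two in either manifold, this follows from parts (4) and (5) of Proposition~\ref{prop:large}.

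Otherwise $2$ is the only large prime and every even order equals $2$. Since $e=0$, there is an even number of fibers of order two, and the $x_i$ with odd denominator add up to an integer. The same holds for $Y'$. If neither manifold has a singular fiber of odd order, both reduced multisets are empty. So suppose that $Y$ has one, and let $N>1$ be the least common multiple of its odd orders. We claim that the set of integers at which $R_Y$ jumps generates $\Z$.

This set is invariant under translation by $N$. So it suffices to find, for each prime $q\mid N$, a jump at an integer prime to $q$. By Lemma~\ref{lem:H1}(2), $q$ divides exactly two orders, say $\alpha_1$ and $\alpha_2$. If $\alpha_1\alpha_2$ were prime to all other orders, then $x_1+x_2$ would be an integer and $Y$ would be exceptional. So some prime $r$ divides one of $\alpha_1,\alpha_2$ and a third order $\alpha_3$, and it divides no others. Let $k$ be the largest divisor of $N$ prime to $qr$. Among the $x_i$ with odd denominator, exactly three have $kx_i\notin\Z$, and these three numbers $kx_i$ add up to an integer. Hence $\sum_i\saw{kx_i}\in\frac12+\Z$, and $R_Y$ jumps at $k$. This proves the claim.

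Proposition~\ref{prop:large}(3), with $p=2$, now gives $R_Y(s)=R_{Y'}(\lambda s)$ with $\lambda\in\Q$. In particular $R_{Y'}$ is non-constant, so $Y'$ also has a singular fiber of odd order, and the claim applies to it as well. Multiplication by $\lambda$ thus carries one generating set of $\Z$ onto another, so $\lambda=\pm1$. Proposition~\ref{prop:large}(5) gives $\Ired(Y)=\Ired(Y')$.

\smallskip
In every case $Y$ and $Y'$ have the same base, Euler number and singular fibers, so they are orientation-preserving homeomorphic. The converse is immediate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aceto} P. Aceto, \emph{Rational homology cobordisms of plumbed manifolds}, Algebr. Geom. Topol. 20 (2020), 1073--1126.

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry II}, Math. Proc. Cambridge Philos. Soc. 78 (1975), 405--432.

\bibitem{BH} D. Baraglia and P. Hekmati, \emph{Floer homotopy type and eta invariants of Seifert $3$-manifolds fibering over $\mathbb{RP}^2$}, arXiv:2604.19195.

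\bibitem{BJ} D. Borisov and D. Joyce, \emph{Virtual fundamental classes for moduli spaces of sheaves on Calabi--Yau four-folds}, Geom. Topol. 21 (2017), 3231--3311.

\bibitem{CH} A. J. Casson and J. L. Harer, \emph{Some homology lens spaces which bound rational homology balls}, Pacific J. Math. 96 (1981), 23--36.

\bibitem{Cha} J. C. Cha, \emph{Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers}, J. Eur. Math. Soc. 12 (2010), 555--610.

\bibitem{CT} T. D. Cochran and D. Tanner, \emph{Homology cobordism and Seifert fibered $3$-manifolds}, arXiv:1207.5042.

\bibitem{CGM} A. Connes, M. Gromov and H. Moscovici, \emph{Conjecture de Novikov et fibr\'es presque plats}, C. R. Acad. Sci. Paris S\'er. I Math. 310 (1990), 273--277.

\bibitem{DW} M. Doig and S. Wehrli, \emph{A combinatorial proof of the homology cobordism classification of lens spaces}, arXiv:1505.06970.

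\bibitem{FS} R. Fintushel and R. Stern, \emph{Rational homology cobordisms of spherical space forms}, Topology 26 (1987), 385--393.

\bibitem{Furuta} M. Furuta, \emph{Homology cobordism group of homology $3$-spheres}, Invent. Math. 100 (1990), 339--355.

\bibitem{GL} P. M. Gilmer and C. Livingston, \emph{On embedding $3$-manifolds in $4$-space}, Topology 22 (1983), 241--252.

\bibitem{Greene} J. E. Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. 192 (2013), 717--750.

\bibitem{HK} M. Hedden and P. Kirk, \emph{Chern--Simons invariants, $SO(3)$ instantons, and $\Z/2$-homology cobordism}, arXiv:1009.5365.

\bibitem{KS} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud. 88, Princeton Univ. Press, 1977.

\bibitem{Lecuona} A. G. Lecuona, \emph{Complementary legs and rational balls}, Michigan Math. J. 68 (2019), 637--649.

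\bibitem{Levine} J. P. Levine, \emph{Link invariants via the eta invariant}, Comment. Math. Helv. 69 (1994), 82--119.

\bibitem{LP} T. Lidman and J. Pinz\'on-Caicedo, \emph{Homology cobordism for some Sol manifolds}, arXiv:2512.19868.

\bibitem{Litherland} R. A. Litherland, \emph{Signatures of iterated torus knots}, Lecture Notes in Math. 722, Springer, 1979, 71--84.

\bibitem{Matic} G. Mati\'c, \emph{$SO(3)$-connections and rational homology cobordisms}, J. Differential Geom. 28 (1988), 277--307.

\bibitem{ME} M. Miller Eismeier, \emph{Fourier transforms and integer homology cobordism}, arXiv:2206.07029.

\bibitem{NR} W. D. Neumann and F. Raymond, \emph{Seifert manifolds, plumbing, $\mu$-invariant and orientation reversing maps}, Lecture Notes in Math. 664, Springer, 1978, 163--196.

\bibitem{Okada} T. Okada, \emph{On an extension of a theorem of S. Chowla}, Acta Arith. 38 (1980/81), 341--345.

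\bibitem{Ruberman} D. Ruberman, \emph{Rational homology cobordisms of rational space forms}, Topology 27 (1988), 401--414.

\bibitem{Scott} P. Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem{Stallings} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\bibitem{Wall} C. T. C. Wall, \emph{Surgery on compact manifolds}, Academic Press, 1970.

\bibitem{Wilkes} G. Wilkes, \emph{Profinite rigidity of graph manifolds and JSJ decompositions of $3$-manifolds}, arXiv:1605.08244.

\end{thebibliography}

\end{document}
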